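\documentclass{lmcs}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\rules}{\mathcal{R}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\symb}[1]{\mathsf{#1}}
\newcommand{\f}{\symb{f}}
\newcommand{\zero}{\symb{0}}
\newcommand{\one}{\symb{1}}
\newcommand{\sE}{\symb{E}}
\newcommand{\sA}{\symb{A}}
\newcommand{\sB}{\symb{B}}
\newcommand{\conv}{\leftrightarrow^{*}}
\newcommand{\hstep}[1]{\Leftrightarrow_{#1}}
\newcommand{\lowers}{\rightsquigarrow}
\newcommand{\lin}{\mathit{lin}}
\newcommand{\UN}{\textup{UN}}
\newcommand{\UNR}{\textup{UN}^{\to}}

\begin{document}

\title[Bounded Conversions and Unique Normal Forms]{Bounded Conversions and Unique Normal Forms:\\ A Negative Answer to RTA Problem 79}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A term rewriting system is non-$\omega$-overlapping if its left-hand sides do not overlap even when variables may stand for infinite terms. Problem~79 of the RTA list asks whether such systems have unique normal forms. A positive solution was published in 2016.

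We show that the answer is negative: there is a non-$\omega$-overlapping constructor system with five rules in which one term reduces to two distinct normal forms. The example comes from an induction principle that resembles Bounded Rewriting Induction. A goal is assumed as an unoriented hypothesis under a bound, and if it can then be derived strictly below that bound, recursive definitions suffice to discharge the hypothesis.

The same principle determines which conditions on left-hand sides do guarantee unique normal forms. A finite set of left-hand sides gives this guarantee, for all right-hand sides and in the presence of further orthogonal rules, if and only if it is strongly non-overlapping.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A term rewriting system (TRS) has \emph{unique normal forms} (\UN) if no two distinct normal forms are convertible. This property allows us to read a set of rules as a program: a computation may diverge, but equational reasoning about it never identifies two different results. For left-linear rules, \UN\ follows from the absence of overlaps, since orthogonal systems are confluent. When a variable occurs twice in a left-hand side, the rule performs an equality test and confluence may be lost~\cite{hue:80,klo:80}. The classical result that remains is that \UN\ holds for \emph{strongly non-overlapping} systems, whose left-hand sides do not overlap even after all variable occurrences are renamed apart~\cite{klo:80,che:81,vri:99}.

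\paragraph{Why infinite unification?}
The absence of ordinary overlaps is too weak. In Huet's system~\cite{hue:80}
\[
\f(x,x) \to \symb{a} \qquad\qquad \f(x,\symb{g}(x)) \to \symb{b} \qquad\qquad \symb{c} \to \symb{g}(\symb{c})
\]
the term $\f(\symb{c},\symb{c})$ reduces to both $\symb{a}$ and $\symb{b}$. The first two rules have no finite unifier, but $\symb{c}$ imitates their infinite unifier $\symb{g}(\symb{g}(\cdots))$. Strong non-overlap excludes this system. However, it also excludes
\begin{equation}\label{eq:test}
\f(x,x) \to \zero \qquad\qquad \f(\zero,\one) \to \one
\end{equation}
which merely reports $\zero$ for equal arguments and $\one$ for two different constants.

Unification over infinite terms separates these two cases. Ogawa and Ono~\cite{oga:ono:89} claimed, with an incomplete proof, that systems without overlaps in this sense have \UN. The question became Problem~79 of the RTA list in 1995~\cite{rta:79}. The list records a positive answer by Verma for non-duplicating systems. In 2016, Kahrs and Smith~\cite{kah:smi:16} published a proof of the full conjecture.

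\paragraph{Goals}
We address two questions.
\begin{itemize}[label=$\triangleright$]
\item \emph{Do non-$\omega$-overlapping systems have unique normal forms?} They do not. Adding three recursive definitions to~\eqref{eq:test} makes $\zero$ and $\one$ convertible. In particular, the main theorem of~\cite{kah:smi:16} is false.
\item \emph{Can another condition on left-hand sides take the place of strong non-overlap?} No weaker condition can, if it is to survive the addition of orthogonal rules. Every overlap between linearized left-hand sides can be turned into an inconsistency.
\end{itemize}

\paragraph{Bounds on induction hypotheses}
Our induction principle resembles the Bounded Rewriting Induction of Hagens and Kop~\cite{hag:kop:26}. In their system an induction hypothesis need not be oriented. Instead, the goal carries a bound, and the hypothesis may be used in either direction strictly below it. Their soundness proof tracks \emph{bounded} convertibility, refining a notion of Aoto and Toyama~\cite{aot:toy:16}.

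Our design differs in two ways. Our bound counts parallel hypothesis steps, where theirs compares terms in a well-founded ordering. Moreover, our hypothesis is discharged by recursive definitions, where theirs is discharged by well-founded induction. The resulting principle can derive equations that fail in the intended model, and this makes it a tool for refuting \UN. No theorem of~\cite{hag:kop:26} is needed in the proofs.

Other ingredients also have precedents. Conversions made of parallel replacements were used by Jacopini~\cite{jac:75}, and shortening chains by means of operations is familiar from $n$-permutable varieties~\cite{hag:mit:73}. Passing a recursive constant to an equality test is the device of Klop's counterexample to confluence~\cite{klo:80}. Plotkin and Simpson used nested fixed points to show that a Mal'cev operator is inconsistent with the $\lambda$-calculus (see~\cite{sel:03}). The two equations of such an operator do overlap, whereas the rules~\eqref{eq:test} do not.

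\paragraph{Paper setup and contributions}
After fixing notation in \autoref{sec:prelim}, we proceed as follows.
\begin{itemize}[label=$\triangleright$]
\item In \autoref{sec:bounded} we define bounded convertibility and state the Discharge Theorem. Applying it to~\eqref{eq:test} gives the five-rule counterexample, which we also verify directly (\autoref{thm:main}). We then give a weakly normalizing counterexample, and one that adds only two rules to combinatory logic.
\item In \autoref{sec:proofs} we prove the Discharge Theorem.
\item In \autoref{sec:power} we characterize the sets of left-hand sides that guarantee \UN\ (\autoref{thm:optimal}), and discuss the consequences for earlier results.
\end{itemize}
\autoref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We work with first-order rewriting, for which we refer to~\cite{baa:nip:98}.

\paragraph{Terms and rules}
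We write $\ell|_p$ for the subterm of $\ell$ at position $p$, and $\epsilon$ for the root position. If $P$ is a set of parallel positions, then $\ell[u_p]_{p \in P}$ is obtained by placing $u_p$ at each $p \in P$. A context $C$ may have any number of holes, including none. In a rule $\ell \to r$, the term $\ell$ is not a variable and contains all variables of $r$. The rule is \emph{duplicating} if some variable occurs more often in $r$ than in $\ell$. A TRS is a \emph{constructor system} if no root symbol of a left-hand side occurs below the root of a left-hand side. We write $\to_\rules$ for the rewrite relation and $\conv_\rules$ for convertibility, omitting $\rules$ when it is clear.

\paragraph{Normal forms}
A TRS is \emph{weakly normalizing} if every term reduces to a normal form. It has \UN\ if convertible normal forms are always identical. It has the weaker property $\UNR$ if no term reduces to two distinct normal forms. It is \emph{inconsistent} if two distinct variables are convertible; an inconsistent TRS does not have \UN.

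\paragraph{Overlaps}
Let $\lin(u)$ be the term obtained from $u$ by replacing every variable occurrence by a fresh variable. Take two rules with left-hand sides $\ell$ and $\ell'$, renamed apart, and a non-variable position $p$ of $\ell$. If the two rules are the same, we require $p \neq \epsilon$. We speak of
\begin{itemize}[label=$\triangleright$]
\item an \emph{$\omega$-overlap} at $p$ if $\ell|_p$ and $\ell'$ are unified by a substitution of possibly infinite terms;
\item a \emph{linear overlap} at $p$ if $\lin(\ell|_p)$ and $\lin(\ell')$ are unifiable. Equivalently, there is no position at which $\ell|_p$ and $\ell'$ have different function symbols.
\end{itemize}
Every $\omega$-overlap is a linear overlap. A TRS is \emph{non-$\omega$-overlapping} if it has no $\omega$-overlaps, and \emph{strongly non-overlapping} if it has no linear overlaps. These notions depend only on the left-hand sides, so we apply them to sets of terms as well.

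\begin{thm}[\cite{klo:80,che:81,vri:99}]\label{thm:strong}
Every strongly non-overlapping TRS has \UN.
\end{thm}

\paragraph{Recursive extensions}
A \emph{recursive extension} of $\rules$ adds finitely many fresh function symbols. For each of them, say $\symb{F}$, it adds exactly one rule $\symb{F}(x_1,\dots,x_n) \to r$, where the $x_i$ are distinct variables and $n \geq 0$. The term $r$ may contain both old and new symbols. The following is immediate from freshness.

\begin{lem}\label{lem:recursive}
The rules added by a recursive extension of $\rules$ are left-linear and take part in no linear overlap. Every normal form of $\rules$ over the old signature is a normal form of the extension.
\end{lem}

\section{Discharging Hypotheses below a Bound}\label{sec:bounded}

Fix a TRS $\rules$ and a goal $s \approx t$ between ground terms. We will assume that $s$ and $t$ are connected by $k$ steps about which nothing else is known, and ask how many steps are then needed to connect them.

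\subsection{Bounded convertibility}

\begin{defi}[Hypothesis steps]\label{def:hyp}
Let $k \geq 1$ and let $z_1,\dots,z_{k-1}$ be distinct variables. Put $a_0 = s$, $a_k = t$, and $a_i = z_i$ for $0 < i < k$. The \emph{hypotheses with bound $k$} are
\[
\hs_k = \{\, a_{i-1} \approx a_i \mid 1 \leq i \leq k \,\}.
\]
We write $u \hstep{k} v$ if $u = C[u_1,\dots,u_m]$ and $v = C[v_1,\dots,v_m]$ for some $m \geq 0$, where for each $j$ either $u_j \approx v_j$ or $v_j \approx u_j$ belongs to $\hs_k$.
\end{defi}

The hypotheses are neither oriented nor instantiated. A single step may use several of them, in different directions, at parallel positions.

\begin{defi}[Bounded convertibility]\label{def:bounded}
Let $\simeq_k$ be the relation ${\conv_\rules} \cdot {\hstep{k}} \cdot {\conv_\rules}$. For $n \geq 1$ we write $k \lowers n$ if $s \simeq_k^n t$, that is, if $s$ and $t$ are convertible using $\rules$ and at most $n$ hypothesis steps of $\hs_k$. The goal \emph{drops below its bound} if $k \lowers n$ for some $k$ and $n$ with $1 \leq n < k$.
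\end{defi}

Using the hypotheses one after another gives $k \lowers n$ for all $n \geq k$. This says nothing about the goal. A strict decrease, on the other hand, is enough to remove the hypotheses altogether. We prove the following in \autoref{sec:proofs}.

\newcommand{\thmDischarge}{Let $\rules$ be a TRS and let $s,t$ be ground terms. If the goal $s \approx t$ drops below its bound, then $s \conv_{\rules'} t$ for some recursive extension $\rules'$ of $\rules$.}
\begin{thm}[Discharge Theorem]\label{thm:discharge}
\thmDischarge
\end{thm}

\subsection{The counterexample}\label{sec:example}

Consider the rules~\eqref{eq:test} and the goal $\zero \approx \one$. We have $\hs_2 = \{\zero \approx z_1,\ z_1 \approx \one\}$, and
\[
\zero \;\leftarrow\; \f(z_1,z_1) \;\hstep{2}\; \f(\zero,\one) \;\to\; \one.
\]
Thus $2 \lowers 1$. By \autoref{thm:discharge} and \autoref{lem:recursive}, this line already answers Problem~79. We now carry out the discharge by hand, to obtain a small system.

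The construction needs the bound to drop by more than half. With the three hypotheses $\zero \approx z_1$, $z_1 \approx z_2$ and $z_2 \approx \one$, one step still suffices:
\[
\zero \;\leftarrow\; \f(\f(\underline{z_1},\underline{\one}),\f(\underline{z_1},\one))
\;\hstep{3}\;
\f(\f(\underline{z_2},\underline{z_2}),\f(\underline{\zero},\one)) \;\to^*\; \one.
\]
The three underlined positions use the second, the third and the first hypothesis, respectively. We replace the use of the second hypothesis by a recursive call, and the other two uses by parameters $v$ and $u$. Finally, we let constants $\sA$ and $\sB$ play the roles of $z_1$ and $z_2$. This gives the TRS $\rules_5$:
\[
\begin{array}{lrcl}
\textbf{(R1)} & \f(x,x) & \to & \zero \\
\textbf{(R2)} & \f(\zero,\one) & \to & \one \\
\textbf{(R3)} & \sE(u,v) & \to & \f(\f(\sE(u,v),v),\f(u,\one)) \\
\textbf{(R4)} & \sA & \to & \sE(\sA,\one) \\
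\textbf{(R5)} & \sB & \to & \sE(\zero,\sB)
\end{array}
\]
The next proof does not depend on \autoref{thm:discharge}.

\begin{thm}[Negative answer to Problem 79]\label{thm:main}
The constructor system $\rules_5$ is non-$\omega$-overlapping, and $\f(\sA,\sB)$ reduces to both of the normal forms $\zero$ and $\one$. Hence $\rules_5$ has neither \UN\ nor $\UNR$.
\end{thm}

\begin{proof}
The only non-variable proper subterms of left-hand sides are $\zero$ and $\one$, and these are not roots of left-hand sides. So $\rules_5$ is a constructor system, and $\zero$ and $\one$ are normal forms. The only two rules with the same root are \textbf{(R1)} and \textbf{(R2)}. A unifier of their left-hand sides would have to map $x$ to both $\zero$ and $\one$, which is impossible for infinite terms too. Thus there is no $\omega$-overlap.

Indicating the rule used in each step, we have
\begin{align*}
\sA &\to_4 \sE(\sA,\one)
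     \to_3 \f(\f(\sE(\sA,\one),\one),\f(\sA,\one)) \\
    &\to_4 \f(\f(\sE(\sA,\one),\one),\f(\sE(\sA,\one),\one))
     \to_1 \zero, \\[1ex]
\sB &\to_5 \sE(\zero,\sB)
     \to_3 \f(\f(\sE(\zero,\sB),\sB),\f(\zero,\one)) \\
    &\to_5 \f(\f(\sE(\zero,\sB),\sE(\zero,\sB)),\f(\zero,\one))
     \to_1 \f(\zero,\f(\zero,\one))
     \to_2 \f(\zero,\one)
     \to_2 \one.
\end{align*}
Performing these two reductions inside the right-hand sides of \textbf{(R4)} and \textbf{(R5)} gives
\[
\sA \to \sE(\sA,\one) \to^* \sE(\zero,\one)
\qquad\text{and}\qquad
\sB \to \sE(\zero,\sB) \to^* \sE(\zero,\one).
\]
Therefore
\[
\f(\sA,\sB) \to^* \f(\sE(\zero,\one),\sE(\zero,\one)) \to \zero
\qquad\text{and}\qquad
\f(\sA,\sB) \to^* \f(\zero,\one) \to \one. \qedhere
\]
\end{proof}

\begin{rem}
On the constants $\zero$ and $\one$, the operation $\f(\cdot,\one)$ is negation. Since $\sE(\zero,\one) \to^* \f(\f(\sE(\zero,\one),\one),\one)$, the term $\sE(\zero,\one)$ is a fixed point of double negation. Both constants solve this equation. Rule \textbf{(R4)} forces the first solution and rule \textbf{(R5)} forces the second.
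\end{rem}

\subsection{Variations}

The failure is not confined to systems in which some term lacks a normal form, and it does not need purpose-built recursion.

\begin{thm}\label{thm:variations}
Each of the following exists.
\begin{enumerate}[label=(\roman*)]
\item A finite, inconsistent, non-$\omega$-overlapping constructor system.
\item A finite, weakly normalizing, non-$\omega$-overlapping constructor system without $\UNR$.
\item A non-$\omega$-overlapping extension of combinatory logic by two rules that does not have \UN.
\end{enumerate}
\end{thm}

\begin{proof}
(i). Add $\symb{if}(\zero,x,y) \to x$ and $\symb{if}(\one,x,y) \to y$ to $\rules_5$. These rules take part in no linear overlap, and $x \leftarrow \symb{if}(\zero,x,y) \conv \symb{if}(\one,x,y) \to y$.

(ii). Let $r$ be the right-hand side of \textbf{(R3)} and let $Z = \f(\sA,\sB)$. Replace \textbf{(R3)} by
\[
\sE(u,v) \to \symb{c}(\f(Z,Z),r) \qquad\quad \symb{c}(\zero,x) \to x \qquad\quad \symb{c}(\one,x) \to \zero.
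\]
The result is again a non-$\omega$-overlapping constructor system. Since $\sE(u,v) \to \symb{c}(\f(Z,Z),r) \to \symb{c}(\zero,r) \to r$, it simulates every reduction of $\rules_5$. So $Z$ reduces to both $\zero$ and $\one$, and $\UNR$ fails. It follows that $\f(Z,Z) \to^* \f(\zero,\one) \to \one$, and therefore $\sE(u,v) \to^* \symb{c}(\one,r) \to \zero$.

We prove weak normalization by induction on terms. Variables, $\zero$ and $\one$ are normal forms. We have just seen that every term with root $\sE$ reduces to $\zero$, and hence so do $\sA$ and $\sB$. In a term with root $\f$ or $\symb{c}$, first normalize the arguments. The result is either a normal form, or reduces in one step to $\zero$, to $\one$, or to one of its normalized arguments.

(iii). Take the applicative system with constants $\symb{S},\symb{K},\symb{D},\zero,\one$ and rules
\[
\symb{S}\,x\,y\,z \to x\,z\,(y\,z) \qquad \symb{K}\,x\,y \to x \qquad \symb{D}\,x\,x \to \zero \qquad \symb{D}\,\zero\,\one \to \one.
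\]
By comparing head constants and numbers of arguments, we see that the only linear overlap is between the two $\symb{D}$-rules at the root. This is not an $\omega$-overlap. By combinatory completeness and the fixed-point theorem~\cite{bar:84}, there are ground terms $E$, $A$ and $B$ with
\[
E\,u\,v \conv \symb{D}\,(\symb{D}\,(E\,u\,v)\,v)\,(\symb{D}\,u\,\one)
\qquad A \conv E\,A\,\one \qquad B \conv E\,\zero\,B.
\]
Every rule of $\rules_5$ now translates to a conversion, so $\zero \conv \one$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We prove \autoref{thm:discharge} in two stages, keeping $\rules$, $s$ and $t$ fixed.
\begin{itemize}[label=$\triangleright$]
\item In \autoref{sec:amplify} we show that any strict decrease of the bound can be amplified to $2N+1 \lowers N$ for some $N$.
\item In \autoref{sec:discharge} we turn the $N$ steps of the resulting conversion into recursive definitions. They take the place of the $N$ even-numbered hypotheses, while the $N+1$ odd-numbered hypotheses become parameters.
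\end{itemize}

\subsection{Amplifying a decrease}\label{sec:amplify}

Call a relation $Q$ on terms \emph{compatible} if $\symb{F}(u_1,\dots,u_m) \mathrel{Q} \symb{F}(v_1,\dots,v_m)$ whenever $u_i \mathrel{Q} v_i$ for all $i$.

\begin{lem}\label{lem:compatible}
For all $k,j \geq 1$ the relation $\simeq_k^j$ is reflexive, symmetric and compatible. Moreover, ${\conv} \cdot {\simeq_k^j} \cdot {\conv}$ is contained in $\simeq_k^j$.
\end{lem}

\begin{proof}
Both $\conv$ and $\hstep{k}$ are reflexive, symmetric and compatible. Composition preserves reflexivity and compatibility. Symmetry holds because the sequence of relations that defines $\simeq_k^j$ reads the same in both directions. The last claim follows from transitivity of $\conv$.
\end{proof}

\begin{lem}\label{lem:compose}
Let $j \geq 1$. If $m \lowers jk$ and $k \lowers n$, then $m \lowers jn$.
\end{lem}

\begin{proof}
By the first assumption there are terms $b_0,\dots,b_k$ with $b_0 = s$, $b_k = t$, and $b_{i-1} \simeq_m^j b_i$ for $1 \leq i \leq k$. Let $a_0,\dots,a_k$ be the terms that define $\hs_k$, and let $\beta$ map $z_i$ to $b_i$ for $0 < i < k$. As $s$ and $t$ are ground, $a_i\beta = b_i$ for all $0 \leq i \leq k$.

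Suppose $u \hstep{k} v$. Then $u\beta$ and $v\beta$ are obtained from a common context by filling each hole with $b_{i-1}$ on one side and $b_i$ on the other, for some $i$ depending on the hole. So $u\beta \simeq_m^j v\beta$ by \autoref{lem:compatible}. Since $\conv$ is closed under substitution, it follows that $u \simeq_k v$ also implies $u\beta \simeq_m^j v\beta$. Applying this to each of the $n$ steps of $s \simeq_k^n t$ yields $s \simeq_m^{jn} t$.
\end{proof}

\begin{lem}\label{lem:amplify}
If the goal drops below its bound, then $2N+1 \lowers N$ for some $N \geq 1$.
\end{lem}

\begin{proof}
Let $k \lowers n$ with $1 \leq n < k$. We show $k^i \lowers n^i$ for all $i \geq 1$ by induction. The case $i = 1$ is the assumption. Suppose $k^i \lowers n^i$. Trivially $k^{i+1} \lowers k \cdot k^i$, so \autoref{lem:compose} with $j = k$ gives $k^{i+1} \lowers k \cdot n^i$. A second application, with $j = n^i$ and $k \lowers n$, gives $k^{i+1} \lowers n^{i+1}$.

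Now choose $i$ with $k^i \geq 2n^i + 1$, and let $N = n^i$. Then $2N+1 \lowers k^i$ holds trivially, and \autoref{lem:compose} with $j = 1$ gives $2N+1 \lowers N$.
\end{proof}

\subsection{Discharging the hypotheses}\label{sec:discharge}

We first describe each hypothesis step by a single term. Let $a_0,\dots,a_K$ be the terms that define $\hs_K$, and let $x_1,\dots,x_K,y_1,\dots,y_K$ be fresh variables. Define
\[
\sigma^- = [\,x_i := a_{i-1},\ y_i := a_i \mid 1 \leq i \leq K\,]
\qquad
\sigma^+ = [\,x_i := a_i,\ y_i := a_{i-1} \mid 1 \leq i \leq K\,].
\]

\begin{lem}\label{lem:templates}
If $K \lowers N$, then there are terms $g_1,\dots,g_N$, with variables among the $x_i$, $y_i$ and $z_1,\dots,z_{K-1}$, such that
\begin{equation}\label{eq:templates}
s \conv_\rules g_1\sigma^-,
\qquad
g_j\sigma^+ \conv_\rules g_{j+1}\sigma^- \quad (1 \leq j < N),
\qquad
g_N\sigma^+ \conv_\rules t.
\end{equation}
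\end{lem}

\begin{proof}
Take a conversion that witnesses $s \simeq_K^N t$, and substitute $s$ for every variable other than $z_1,\dots,z_{K-1}$. This preserves both kinds of steps. Consider the context of the $j$th hypothesis step. Fill each hole with $x_i$ if the step replaces $a_{i-1}$ by $a_i$ there, and with $y_i$ if it replaces $a_i$ by $a_{i-1}$. Call the result $g_j$. The step then leads from $g_j\sigma^-$ to $g_j\sigma^+$.
\end{proof}

We can now prove the theorem stated in \autoref{sec:bounded}.

\smallskip\noindent\fbox{\parbox{0.97\textwidth}{\textbf{\autoref{thm:discharge}.} \thmDischarge}}

\begin{proof}
By \autoref{lem:amplify} we have $K \lowers N$ for some $N \geq 1$ and $K = 2N+1$. Let $g_1,\dots,g_N$ be given by \autoref{lem:templates}, and put
\[
\vec{x} = x_1,x_3,\dots,x_K \qquad\quad \vec{y} = y_1,y_3,\dots,y_K \qquad\quad \vec{z} = z_1,z_2,\dots,z_{2N}.
\]
We introduce fresh symbols $\sE_1,\dots,\sE_N$ and fresh constants $\sA_1,\dots,\sA_{2N}$. We also write $\sA_0$ for the term $s$ and $\sA_K$ for the term $t$. Let
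\[
\vec{U} = \sA_0,\sA_2,\dots,\sA_{2N} \qquad\quad \vec{V} = \sA_1,\sA_3,\dots,\sA_K \qquad\quad \vec{W} = \sA_1,\sA_2,\dots,\sA_{2N}.
\]
The TRS $\rules'$ extends $\rules$ with the following rules, for $1 \leq j \leq N$:
\begin{align*}
\sE_j(\vec{x},\vec{y},\vec{z}) &\to g_j[\,x_{2i} := \sE_i(\vec{x},\vec{y},\vec{z}),\ y_{2i} := \sE_i(\vec{y},\vec{x},\vec{z}) \mid 1 \leq i \leq N\,] \\
\sA_{2j-1} &\to \sE_j(\vec{U},\vec{V},\vec{W}) \\
\sA_{2j} &\to \sE_j(\vec{V},\vec{U},\vec{W})
\end{align*}
This is a recursive extension. In the rest of the proof, conversions are in $\rules'$. Let $\alpha$ map each $z_i$ to $\sA_i$, so that $a_i\alpha = \sA_i$ for $0 \leq i \leq K$.

\medskip\noindent\emph{The constants solve the recursion.}
We claim that
\begin{equation}\label{eq:solve}
\sA_{2j-1} \conv g_j\sigma^-\alpha \qquad\text{and}\qquad \sA_{2j} \conv g_j\sigma^+\alpha \qquad (1 \leq j \leq N).
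\end{equation}
In two steps, $\sA_{2j-1}$ reduces to the instance of $g_j$ in which
\begin{itemize}[label=$\triangleright$]
\item $\vec{x}$, $\vec{y}$ and $\vec{z}$ are replaced by $\vec{U}$, $\vec{V}$ and $\vec{W}$;
\item $x_{2i}$ is replaced by $\sE_i(\vec{U},\vec{V},\vec{W})$, which is a reduct of $\sA_{2i-1}$;
\item $y_{2i}$ is replaced by $\sE_i(\vec{V},\vec{U},\vec{W})$, which is a reduct of $\sA_{2i}$.
\end{itemize}
Up to conversion, this substitution maps $x_i$ to $\sA_{i-1}$ and $y_i$ to $\sA_i$ for every $i$, odd or even, and it maps $z_i$ to $\sA_i$. So it agrees with $\sigma^-\alpha$, which proves the first half of~\eqref{eq:solve}. For $\sA_{2j}$ the roles of $\vec{U}$ and $\vec{V}$ are exchanged. This exchanges the values of $x_i$ and $y_i$ for every $i$, and yields $\sigma^+\alpha$.

\medskip\noindent\emph{The odd-numbered hypotheses hold.}
Apply $\alpha$ to~\eqref{eq:templates} and use~\eqref{eq:solve}. We obtain $\sA_0 \conv \sA_1$, then $\sA_{2j} \conv \sA_{2j+1}$ for $1 \leq j < N$, and finally $\sA_{2N} \conv \sA_K$. In other words, $\vec{U}$ and $\vec{V}$ are componentwise convertible.

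\medskip\noindent\emph{The even-numbered hypotheses hold.}
For $1 \leq j \leq N$ it follows that
\[
\sA_{2j-1} \to \sE_j(\vec{U},\vec{V},\vec{W}) \conv \sE_j(\vec{V},\vec{U},\vec{W}) \leftarrow \sA_{2j}.
\]
Together, the last two parts give $s = \sA_0 \conv \sA_1 \conv \dots \conv \sA_K = t$.
\end{proof}

The system $\rules_5$ is this construction for $N = 1$ and $g_1 = \f(\f(x_2,y_3),\f(y_1,\one))$, with the unused arguments of $\sE_1$ omitted.

\section{The Relative Power of Overlap Conditions}\label{sec:power}

One might hope to rescue the conjecture by a condition that lies between non-$\omega$-overlap and strong non-overlap. In \autoref{sec:optimal} we show that this is impossible for conditions on left-hand sides that are preserved by adding orthogonal rules. In \autoref{sec:earlier} we compare our results with the literature.

\subsection{Strong non-overlap is optimal}\label{sec:optimal}

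\begin{defi}\label{def:built}
Let $L$ be a finite set of non-variable terms, no two of which are renamings of each other. A finite TRS, possibly over a larger signature, is \emph{built on $L$} if
\begin{itemize}[label=$\triangleright$]
\item it has exactly one rule $\ell \to r$ for each $\ell \in L$, and
\item all its other rules are left-linear and take part in no linear overlap.
\end{itemize}
\end{defi}

If $L$ is non-$\omega$-overlapping or strongly non-overlapping, then so is every TRS built on $L$.

\begin{thm}\label{thm:optimal}
The following are equivalent for a set $L$ as in \autoref{def:built}.
\begin{enumerate}[label=(\roman*)]
\item $L$ is strongly non-overlapping.
\item Every TRS built on $L$ has \UN.
\item No TRS built on $L$ is inconsistent.
\end{enumerate}
\end{thm}

\begin{proof}
The implication from (i) to (ii) is \autoref{thm:strong}, and (ii) clearly implies (iii). So suppose that $L$ has a linear overlap. We construct a TRS built on $L$ in which a goal $\zero \approx \one$ satisfies $2 \lowers 1$. The symbols $\zero$, $\one$, $\symb{d}$, $\symb{S}$, $\symb{if}$ and the constants $\symb{c}_{\ell'}$ for $\ell' \in L$ are all fresh.

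\medskip\noindent\emph{Choosing the overlap.}
We select $\ell \in L$, a non-empty set $P$ of parallel non-variable positions of $\ell$, and a term $\ell_p \in L$ for each $p \in P$.
\begin{enumerate}[label=(\alph*)]
\item If two distinct elements of $L$ have a linear overlap at the root, call them $\ell$ and $\ell_\epsilon$, and let $P = \{\epsilon\}$.
\item Otherwise, choose $\ell$ with a linear overlap at some position below its root. Let $P$ consist of the outermost such positions of $\ell$. For $p \in P$, choose $\ell_p \in L$ that has a linear overlap with $\ell$ at $p$.
\end{enumerate}
Define
\[
\ell^+ = \ell[\ell_p]_{p \in P} \qquad\text{and}\qquad w = \lin\bigl(\ell[\symb{c}_{\ell_p}]_{p \in P}\bigr).
\]
There is no position at which $\ell$ and $\ell^+$ have different function symbols. Hence there is a context $C$ without variables such that
\[
\ell = C[u_1,\dots,u_m] \qquad\text{and}\qquad \ell^+ = C[v_1,\dots,v_m],
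\]
where $m \geq 0$ and for each $i$ at least one of $u_i$ and $v_i$ is a variable. Let $t_i = v_i$ if $u_i$ is a variable, and $t_i = u_i$ otherwise.

\medskip\noindent\emph{The rules.}
Write $z$ for the variable $z_1$ of $\hs_2$. The symbol $\symb{S}$ has arity $m+1$. Let $\mu = \symb{S}(z,\dots,z)$, and let $\theta$ map every variable of $\ell$ and $\ell^+$ to $\mu$. For $1 \leq i \leq m$, let $\vec{e}_i$ be the sequence of length $m$ with $\one$ in place $i$ and $\zero$ elsewhere. The TRS $\rules$ consists of
\[
\begin{array}{rcll@{\qquad\qquad}rcl@{\qquad\qquad}rcl}
\ell' & \to & \symb{c}_{\ell'} & (\ell' \in L) &
\symb{d}(\symb{c}_\ell) & \to & \zero &
\symb{if}(\zero,x,y) & \to & x \\
\symb{S}(\vec{e}_i,z) & \to & t_i\theta & (1 \leq i \leq m) &
\symb{d}(w) & \to & \one &
\symb{if}(\one,x,y) & \to & y
\end{array}
\]

\medskip\noindent\emph{The system is built on $L$.}
The rules for $\symb{S}$, $\symb{d}$ and $\symb{if}$ are left-linear, and these three symbols occur in left-hand sides only at the root. Two distinct rules for the same symbol have different function symbols at some position. For $\symb{d}$ this holds because the root of $w$ is not $\symb{c}_\ell$. The constants $\zero$, $\one$ and $\symb{c}_{\ell'}$ have no rules. It remains to exclude a linear overlap of some $\ell'' \in L$ with $w$ at a non-variable position $q$ of $w$.

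In case (a) the term $w$ is a fresh constant, so there is none. In case (b), suppose there is one. Then $q$ is a non-variable position of $\ell$ that is not at or below any $p \in P$. Whenever $p \in P$ has the form $qp'$, the term $\ell''$ has no function symbol at $p'$, because $w$ has a fresh constant at $p$. So $\ell''$ has no function symbol below $p'$ either. At all other positions, $w$ and $\ell$ have the same function symbols. Therefore $\lin(\ell'')$ unifies with $\lin(\ell|_q)$.

If $q \neq \epsilon$, then $q$ lies at or below an element of $P$ by the choice of $P$, a contradiction. If $q = \epsilon$, then $\ell'' = \ell$, since we are in case (b). But $\ell$ does have a function symbol at each $p \in P$, again a contradiction.

\medskip\noindent\emph{The goal drops below its bound.}
With $\hs_2 = \{\zero \approx z,\ z \approx \one\}$ we have, for each $i$,
\[
\mu = \symb{S}(z,\dots,z,z) \;\hstep{2}\; \symb{S}(\vec{e}_i,z) \;\to\; t_i\theta.
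\]
One of the terms $u_i\theta$ and $v_i\theta$ is $\mu$, and the other is $t_i\theta$. By \autoref{lem:compatible} we get $u_i\theta \simeq_2 v_i\theta$ for all $i$, and hence $\symb{d}(\ell\theta) \simeq_2 \symb{d}(\ell^+\theta)$. Furthermore,
\[
\symb{d}(\ell\theta) \to \symb{d}(\symb{c}_\ell) \to \zero
\qquad\text{and}\qquad
\symb{d}(\ell^+\theta) \to^* \symb{d}\bigl((\ell[\symb{c}_{\ell_p}]_{p \in P})\theta\bigr) \to \one.
\]
So $\zero \simeq_2 \one$, that is, $2 \lowers 1$.

By \autoref{thm:discharge}, some recursive extension $\rules'$ of $\rules$ satisfies $\zero \conv_{\rules'} \one$. By \autoref{lem:recursive}, it is still built on $L$. The rules for $\symb{if}$ make it inconsistent.
\end{proof}

\begin{exa}
Let $L = \{\symb{g}(x,x,\symb{a},\symb{b}),\ \symb{g}(\symb{a},\symb{b},y,y)\}$. This set is non-$\omega$-overlapping, and each of its terms fails the equality test of the other. In the proof we have $m = 4$, and $t_1,\dots,t_4$ are $\symb{a},\symb{b},\symb{a},\symb{b}$. The stuck term $\mu$ is one hypothesis step away from both $\symb{a}$ and $\symb{b}$. Hence $\symb{g}(\mu,\mu,\symb{a},\symb{b}) \simeq_2 \symb{g}(\symb{a},\symb{b},\mu,\mu)$, and a single step connects redexes of the two rules.
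\end{exa}

\subsection{Comparison with earlier results}\label{sec:earlier}

\paragraph{The published solution}
\autoref{thm:main} contradicts the theorem of Kahrs and Smith~\cite{kah:smi:16}. They reduce \UN\ to consistency of constructor systems, define a relation that is consistent by construction, and argue that it is transitive and therefore equal to convertibility. \autoref{thm:variations}(i) refutes the conclusion already for constructor systems. We have not located the faulty step of their proof, and our results do not depend on doing so. The counterexample equally refutes the original claim of Ogawa and Ono~\cite{oga:ono:89}.

\paragraph{Conditions on right-hand sides}
Criteria that also restrict right-hand sides lie outside the scope of \autoref{thm:optimal}. These include Chew's theorem on compatible systems, proved by Mano and Ogawa~\cite{che:81,man:oga:01}, and the results on non-duplicating systems by Toyama and Oyamaguchi~\cite{toy:oya:95} and by Verma (see~\cite{rta:79}). The system $\rules_5$ is close to the latter class, as \textbf{(R3)} is its only duplicating rule. It also has no collapsing rule, and its only non-left-linear rule has a constant as right-hand side.

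\paragraph{E-overlaps}
Several confluence criteria assume that there are no \emph{E-overlaps}, that is, overlaps modulo conversion in the system itself below the overlap position. A recent example is the theorem of Sakai, Ogawa and Oyamaguchi on weakly shallow systems~\cite{sak:oga:oya:26}. In $\rules_5$, the redexes $\f(\zero,\zero)$ and $\f(\zero,\one)$ have convertible arguments, so \textbf{(R1)} and \textbf{(R2)} E-overlap. Such criteria are therefore not contradicted. The example does show that the absence of $\omega$-overlaps does not in general imply the absence of E-overlaps.

\section{Conclusion \& Future Work}\label{sec:conclusion}

Non-$\omega$-overlapping systems need not have unique normal forms, even if they are weakly normalizing constructor systems. The reason is that an equality test can lower the bound of a goal, and recursion then discharges the hypotheses. Every linear overlap can be used in this way, so strong non-overlap is the exact condition on left-hand sides. In particular, a tool that concludes \UN\ from the absence of $\omega$-overlaps alone gives a wrong answer on $\rules_5$.

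\medskip
We end with two questions that these results leave open.

\paragraph{Restricted duplication}
Rule \textbf{(R3)} passes each of its parameters both to a recursive call and to an equality test. It would be useful to have a decidable restriction on duplication that restores \UN\ for non-$\omega$-overlapping systems and still admits ordinary recursive programs.

\paragraph{Typed and constrained systems}
Our examples feed the result of a test back into the same test. Sorts can prevent this, and so can constraints that restrict tests to values, as in the formalism of~\cite{hag:kop:26}. We do not know the exact analogue of \autoref{thm:optimal} in those settings.

\end{document}
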